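\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Torus knots, gaps in Floer homology and the Milnor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short proof of the theorem of Baraglia and Hekmati that the concordance invariants $\theta^{(p)}$ satisfy $\theta^{(p)}(T_{a,b}) = (a-1)(b-1)/2$ for torus knots. First, we show that a gap in the reduced Floer homology of a homology sphere can be used to bound its equivariant delta invariants. Second, we find such a gap for the $p$-fold branched cover of $T_{q,pq-1}$, which up to orientation is $+1$ surgery on $T_{p,q}$. Finally, we reach all other torus knots by cobordisms. The argument is uniform in the prime $p$ and has no exceptional cases.
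\end{abstract}

\maketitle

\section{Introduction}

For each prime $p$, Baraglia \cite{bar} defined a knot concordance invariant $\theta^{(p)}(K)$, which is a lower bound for the slice genus $g_4(K)$. It is extracted from the equivariant Seiberg--Witten--Floer cohomology \cite{bh1} of the $p$-fold cyclic branched cover $\Sigma_p(K)$. Baraglia and Hekmati \cite[Theorem 1.1]{bh2} computed this invariant for torus knots. Our purpose is to give a simpler proof of their result.

\subsection{The invariants of torus knots and the Milnor conjecture}

\begin{theorem}\label{thm:main}
For every prime $p$ and all coprime integers $a,b>1$, we have
\[
\theta^{(p)}(T_{a,b}) = \frac{1}{2}(a-1)(b-1).
\]
\end{theorem}

In \cite{bh2} it is assumed that $p$ does not divide $ab$. We will not need this assumption. As in \cite{bh2}, the Milnor conjecture follows:

\begin{corollary}
The slice genus of $T_{a,b}$ is $(a-1)(b-1)/2$.
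\end{corollary}
\begin{proof}
Seifert's algorithm gives a surface of this genus, and $g_4 \ge \theta^{(p)}$.
\end{proof}

The corollary was first proven by Kronheimer and Mrowka \cite{km}. There are further proofs by Ozsv\'ath--Szab\'o \cite{os1} and Rasmussen \cite{ras}, and a recent geometric proof by Krushkal \cite{kru}. Since $\theta^{(p)}$ is only a lower bound for $g_4$, Theorem \ref{thm:main} is not a consequence of the corollary. Iida and Taniguchi \cite{it} obtained the case $p=2$ of the theorem by constructing an equivariant contact invariant and a slice-torus invariant $q_M \le \theta^{(2)}$. For odd $p$ they start from the result of \cite{bh2} and extend it to all quasipositive knots, which includes the case that $p$ divides $ab$. The equivariant lattice homology of Kang, Park and Taniguchi \cite{kpt} gives an algorithm for the equivariant Floer cohomology of any given Brieskorn sphere.

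\subsection{Comparison with the original proof}

The proof in \cite{bh2} treats every Brieskorn sphere $\Sigma(a,b,p)$ directly. It analyses the spectral sequence for equivariant Floer cohomology, arriving at a criterion involving the action of $U$ on the reduced Floer homology. To verify the criterion, it locates the maxima of the $\tau$ function of the graded root, with eight infinite families handled by separate calculations. A lattice point count then gives the answer.

We use none of these steps. The idea is to consider only the knots $T_{q,pq-1}$ with $q$ large. For these, the Floer homology of the branched cover can be read off from the surgery formula, and the reduced part vanishes just below its top degree. This gap makes it unnecessary to know the action of $U$. A Gysin sequence takes the place of the spectral sequence.

Three ideas are borrowed. The count of reduced classes in Proposition \ref{prop:gap} is adapted from \cite[\textsection 3.2]{bh2}, as is the use of the Casson invariant to see that the count is sharp. The Floer homology in Lemma \ref{lem:surgery} is known \cite{bn}. Passing between torus knots by cobordisms is a standard device \cite{rud,liv}, which was applied to $\theta^{(p)}$ in \cite{it}. No result of \cite{bh2} or \cite{it} is assumed.

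\subsection{Structure of the paper}
In \textsection \ref{sec:esw} we recall the definitions and the general properties of the invariants. In \textsection \ref{sec:gap} we prove the bound coming from a gap. In \textsection \ref{sec:tab} we apply it to $T_{q,pq-1}$ and deduce Theorem \ref{thm:main}.

\section{Equivariant Floer cohomology and the invariants $\theta^{(p)}$}\label{sec:esw}

Fix a prime $p$ and let $G = \mathbb{Z}_p$. All (co)homology has coefficients in the field $\mathbb{F}$ with $p$ elements. If $p=2$ then $H^*_G = \mathbb{F}[Q]$ with $\deg Q = 1$, and we put $z = Q$. If $p$ is odd then $H^*_G = \mathbb{F}[R,S]/(R^2)$ with $\deg R = 1$, $\deg S = 2$, and we put $z = S$. In both cases we set $w = \deg z$.

\subsection{Equivariant delta invariants}

Let $Y$ be a rational homology $3$-sphere with an orientation preserving $G$-action and an invariant spin$^c$-structure, which we omit from the notation. The construction of \cite{bh1} gives a pointed $S^1 \times G$-space $X$ such that, up to a common degree shift,
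\[
HSW^*(Y) = \widetilde{H}^*_{S^1}(X), \qquad HSW^*_G(Y) = \widetilde{H}^*_{S^1 \times G}(X).
\]
These are modules over $\mathbb{F}[U]$ and $H^*_G[U]$ respectively, where $\deg U = 2$. Let $\rho \colon HSW^*_G(Y) \to HSW^*(Y)$ be the forgetful map and let $HSW^*_{red}(Y)$ be the $U$-torsion submodule of $HSW^*(Y)$. By \cite{lm,klt}, $HSW^*(Y)$ is the graded dual of the Heegaard Floer homology $HF^+_*(Y)$. In particular, $HSW^*_{red}(Y)$ and $HF^+_{red}(Y)$ have the same dimension in each degree. We write $\delta(Y) = d(Y)/2$, where $d$ is the Ozsv\'ath--Szab\'o correction term.

The fixed set $X^{S^1}$ is a sphere. Restriction to it gives degree preserving module maps
\[
\iota \colon HSW^*_G(Y) \to H^*_G[U,U^{-1}]\mu, \qquad \iota_0 \colon HSW^*(Y) \to \mathbb{F}[U,U^{-1}]\mu,
\]
where $\mu$ is a homogeneous generator. One obtains $\iota_0(\rho x)$ from $\iota x$ by setting the positive degree elements of $H^*_G$ to zero. By the localisation theorem, $\ker \iota_0 = HSW^*_{red}(Y)$.

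We say that a homogeneous class $x \in HSW^*_G(Y)$ has {\em leading term} $z^jU^e$ if
\[
\iota x = c\, z^j U^e \mu \pmod{z^{j+1}}
\]
for some non-zero $c \in \mathbb{F}$. (For odd $p$, no term involving $R$ can then occur in $\iota x$, for reasons of parity.) The invariant $\delta_j(Y)$ is the minimum of $(\deg x - wj)/2$ over all $x$ with a leading term of the form $z^jU^e$. By \cite{bh1}, we have $\delta_0(Y) \ge \delta(Y)$, and the sequence $\delta_j(Y)$ is non-increasing and eventually constant. Its limit is denoted $\delta_\infty(Y)$, and $j^{(p)}(Y)$ is the least $j$ for which the limit is attained.

If $Y$ is an integral homology sphere then $\delta(Y)$ is an integer and we may take $\deg \mu = 0$. Since we can multiply classes by $U$, the definition then says that for $j \ge 0$ and $e \in \mathbb{Z}$,
\begin{equation}\label{equ:lead}
z^jU^e \text{ is the leading term of some class} \quad \Longleftrightarrow \quad e \ge \delta_j(Y).
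\end{equation}

\subsection{Concordance invariants}

For a knot $K$, we equip $\Sigma_p(K)$ with the covering action and the distinguished spin$^c$-structure \cite[\textsection 2]{bar}. Let $-K$ be the reversed mirror of $K$, and let $\sigma^{(p)}(K)$ be the sum of the Levine--Tristram signatures of $K$ at the non-trivial $p$-th roots of unity. Then by definition
\begin{equation}\label{equ:theta}
\theta^{(p)}(K) = \max\left\{ 0, \; \frac{ w \, j^{(p)}(\Sigma_p(-K)) - \sigma^{(p)}(K)/2 }{p-1} \right\}.
\end{equation}
We use the following properties from \cite{bar}, valid for all knots and all primes:
\begin{itemize}
\item[(P1)]{$\delta_\infty(\Sigma_p(K)) = -\sigma^{(p)}(K)/8$.}
\item[(P2)]{$\theta^{(p)}$ is a concordance invariant and $\theta^{(p)}(K) \le g_4(K)$.}
\item[(P3)]{$\theta^{(p)}(K_1 \# K_2) \le \theta^{(p)}(K_1) + \theta^{(p)}(K_2)$.}
\end{itemize}
Suppose that $K_0$ and $K_1$ are joined by a connected, oriented cobordism of genus $h$ in $[0,1] \times S^3$. Then $g_4((-K_0) \# K_1) \le h$, and $K_1$ is concordant to $K_0 \# (-K_0) \# K_1$. So (P2) and (P3) give
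\begin{equation}\label{equ:cob}
\theta^{(p)}(K_1) \le \theta^{(p)}(K_0) + h.
\end{equation}

\section{Gaps and the delta invariants}\label{sec:gap}

In this section $Y$ is an integral homology sphere with an orientation preserving $G$-action, and {\em we assume that $HSW^*(Y)$ vanishes in odd degrees}. We abbreviate $H^* = HSW^*(Y)$ and $\widehat{H}^* = HSW^*_G(Y)$, and we drop $Y$ from the delta invariants.

\begin{lemma}\label{lem:gysin}
Let $x \in \widehat{H}^k$, where $k$ is even if $p$ is odd. If $\rho x = 0$, then $x = zy$ for some $y \in \widehat{H}^{k-w}$.
\end{lemma}
\begin{proof}
Let $C$ be the unit sphere in the sign representation of $G$ if $p=2$, and in a non-trivial complex character of $G$ if $p$ is odd. The Euler class of this representation is a non-zero multiple of $z$, so we have a Gysin sequence
\[
\widehat{H}^{k-w} \xrightarrow{\; z \;} \widehat{H}^k \longrightarrow \widetilde{H}^k_{S^1 \times G}(X \wedge C_+),
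\]
with the degree shift suppressed. The map $\rho$ is the second arrow followed by restriction to an orbit $G \subseteq C$,
\[
\widetilde{H}^k_{S^1 \times G}(X \wedge C_+) \longrightarrow \widetilde{H}^k_{S^1 \times G}(X \wedge G_+) = H^k.
\]
It suffices to show that this restriction is injective. For $p=2$ we have $C = G$. For odd $p$, the circle $C$ is obtained from $G$ by attaching one free orbit of $1$-cells, so the kernel is a quotient of $H^{k-1} = 0$.
\end{proof}

\begin{proposition}\label{prop:gap}
Suppose that $\delta - \delta_\infty = \dim H^*_{red}$. If $\ell$ is an integer such that $H^\ell_{red} \neq 0$ and $H^{\ell-2}_{red} = 0$, then
\[
w \, j^{(p)}(Y) + 2\delta_\infty \ge \ell.
\]
\end{proposition}
\begin{proof}
For each integer $e$ with $\delta_\infty \le e < \delta$, let $j_e$ be the least $j$ such that $\delta_j \le e$. By (\ref{equ:lead}) there is a class $x_e$ with leading term $z^{j_e}U^e$. Its degree is
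\[
k_e = w j_e + 2e.
\]
Since $e < \delta \le \delta_0$, we have $j_e \ge 1$. Hence $\iota_0(\rho x_e) = 0$, that is, $\rho x_e \in H^*_{red}$.

We claim that the classes $\rho x_e$ are linearly independent. If not, then $\rho x = 0$ for some non-trivial linear combination $x$ of classes $x_e$ of a single degree. The exponents $j_e$ of these classes are distinct, so $x$ has leading term $z^{j_e}U^e$ for one of the indices $e$. By Lemma \ref{lem:gysin} we can write $x = zy$, and then $y$ has leading term $z^{j_e-1}U^e$. By (\ref{equ:lead}), this contradicts the minimality of $j_e$.

There are $\delta - \delta_\infty = \dim H^*_{red}$ classes $\rho x_e$, so they form a basis of $H^*_{red}$. Therefore the $k_e$ are even, one of them equals $\ell$, and none of them equals $\ell-2$. But $j_{e+1} \le j_e$, so $k_{e+1} \le k_e + 2$. A sequence of even integers which rises by at most $2$ at each step cannot start below $\ell$ and reach $\ell$ without taking the value $\ell - 2$. Thus the first term, which is $w \, j^{(p)}(Y) + 2\delta_\infty$, is at least $\ell$.
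\end{proof}

\section{Computation of $\theta^{(p)}(T_{a,b})$}\label{sec:tab}

Let $q \ge 9$ be coprime to $p$. We set
\[
K = T_{q,pq-1}, \qquad Y = \Sigma_p(-K), \qquad g = \frac{1}{2}(p-1)(q-1) \ge 4.
\]
The branched cover $\Sigma_p(K)$ is the Brieskorn homology sphere $\Sigma(p,q,pq-1)$ \cite{mil}. So by \cite{mos} (see also \cite{bn}), we have
\[
Y = -\Sigma(p,q,pq-1) = S^3_{+1}(T_{p,q}).
\]

\subsection{Floer homology of $S^3_{+1}(T_{p,q})$}

Write the symmetrised Alexander polynomial of $T_{p,q}$ as $\Delta(t) = \sum_{i=-g}^{g} c_i t^i$, and for $s \ge 0$ let $V_s = \sum_{i>s} (i-s)c_i$ be its torsion coefficients. They satisfy $V_0 \ge V_1 \ge \cdots \ge V_{g-1} = 1$ and $V_s = 0$ for $s \ge g$.

The next lemma is contained in the main theorem of \cite{bn}. For completeness we derive it from the surgery formula.

\begin{lemma}\label{lem:surgery}
The group $HF^+(Y)$ vanishes in odd degrees and $\delta(Y) = -V_0$. As a graded vector space, $HF^+_{red}(Y) \cong \bigoplus_{s=1}^{g-1} (M_s \oplus M_s)$, where $M_s$ has one generator in each of the degrees $s(s-1) - 2i$, $1 \le i \le V_s$.
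\end{lemma}
\begin{proof}
Since $T_{p,q}$ has a positive lens space surgery, the integer surgery formula \cite{os3} takes the following form (see \cite{os2} and \cite[\textsection 2]{niwu}). For $s \in \mathbb{Z}$, let $A_s$ and $B_s$ be copies of $\mathbb{F}[U,U^{-1}]/U\mathbb{F}[U]$ with lowest degrees $|s|(|s|-1) - 2V_{|s|}$ and $s(s-1)-1$ respectively. Here $U$ has degree $-2$. There are surjective module maps $v_s \colon A_s \to B_s$ and $h_s \colon A_s \to B_{s+1}$ of degree $-1$, and $HF^+(Y)$ is the homology of the mapping cone of
\[
D = \sum_s (v_s + h_s) \colon \bigoplus_s A_s \longrightarrow \bigoplus_s B_s.
\]
Comparing degrees, we see that $\ker v_s \cong \ker h_{-s} \cong M_s$ for $s \ge 1$, where $M_s = 0$ if $s \ge g$.

Let $D'$ be the restriction of $D$ to $\bigoplus_{s \neq 0} A_s$. In each degree $D'$ is a finite triangular matrix, whose diagonal entries are the surjections $v_s$ and $h_{-s}$, $s \ge 1$. So $D'$ is surjective, and $\ker D' \cong \bigoplus_{s \ge 1} (M_s \oplus M_s)$ as a graded vector space. It follows that $HF^+(Y) = \ker D$ is concentrated in even degrees and fits into an exact sequence
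\[
0 \to \ker D' \to HF^+(Y) \to A_0 \to 0.
\]
The infinite tower of $HF^+(Y)$ maps onto $A_0$, since $\ker D'$ is finite dimensional. It does so injectively, since $\ker D'$ vanishes below the lowest degree $-2V_0$ of $A_0$. Hence $d(Y) = -2V_0$ and $HF^+_{red}(Y) \cong \ker D'$.
\end{proof}

\subsection{The knots $T_{q,pq-1}$}

\begin{proposition}\label{prop:family}
We have that $\theta^{(p)}(K) \ge (q-1)(pq-2)/2$.
\end{proposition}
\begin{proof}
Let $\lambda$ be the Casson invariant of $Y$. Casson's surgery formula \cite{am} gives $\lambda = \Delta''(1)/2 = \sum_{i \ge 1} i^2 c_i$. Since $i^2 = i + 2\sum_{s=1}^{i-1}(i-s)$, this sum equals $V_0 + 2\sum_{s \ge 1} V_s$. It is also the coefficient of $u^2$ in
\[
\Delta(e^u) = \frac{\sinh(pqu/2)\sinh(u/2)}{\sinh(pu/2)\sinh(qu/2)}.
\]
Therefore
\begin{equation}\label{equ:lambda}
\lambda = V_0 + 2\sum_{s \ge 1} V_s = \frac{(p^2-1)(q^2-1)}{24}.
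\end{equation}
The Casson invariant of a Brieskorn sphere $\Sigma(p,q,r)$ is one eighth of the signature of its Milnor fibre \cite{fs}. This fibre is the $p$-fold cover of the $4$-ball branched over a Seifert surface for $T_{q,r}$, so its signature is $\sigma^{(p)}(T_{q,r})$ \cite{kau}. Thus $\sigma^{(p)}(K) = -8\lambda$, and (P1) applied to $-K$ gives $\delta_\infty(Y) = -\lambda$. By (\ref{equ:lambda}) and Lemma \ref{lem:surgery},
\[
\delta(Y) - \delta_\infty(Y) = 2\sum_{s \ge 1} V_s = \dim HF^+_{red}(Y).
\]

Next we locate the gap. The summand $M_{g-1}$ is one-dimensional and lies in degree
\[
\ell = (g-1)(g-2) - 2 = g(g-3).
\]
The other summands $M_s$ lie in degrees at most $(g-2)(g-3) - 2 = \ell - 2(g-2)$, which is less than $\ell - 2$ because $g \ge 4$. So Proposition \ref{prop:gap} applies and gives $w \, j^{(p)}(Y) \ge g(g-3) + 2\lambda$. Substituting into (\ref{equ:theta}) and using (\ref{equ:lambda}), we find
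\[
(p-1)\,\theta^{(p)}(K) \ge g(g-3) + 6\lambda = g\left( g - 3 + \frac{(p+1)(q+1)}{2} \right) = g(pq-2).
\]
The result follows on dividing by $p-1$.
\end{proof}

\subsection{Arbitrary torus knots}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (P2) and Seifert's algorithm, $\theta^{(p)}(T_{a,b}) \le (a-1)(b-1)/2$. For the opposite inequality, choose $q \ge \max\{a,b,9\}$ coprime to $p$. Let $\beta_1, \dots, \beta_{q-1}$ be the standard generators of the braid group on $q$ strands. The knot $K = T_{q,pq-1}$ is the closure of $(\beta_1 \cdots \beta_{q-1})^{pq-1}$. Since $q \ge a$ and $pq - 1 \ge b$, we can delete letters from this word to obtain
\[
(\beta_1 \cdots \beta_{a-1})^b \, \beta_a \cdots \beta_{q-1},
\]
whose closure is $T_{a,b}$ by Markov destabilisation. The number of deleted letters is $2h$, where
\[
h = \frac{1}{2}(q-1)(pq-2) - \frac{1}{2}(a-1)(b-1).
\]
Each deletion is an oriented band move, so we obtain a connected cobordism of genus $h$ between $T_{a,b}$ and $K$. Now (\ref{equ:cob}) and Proposition \ref{prop:family} give
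\[
\theta^{(p)}(T_{a,b}) \ge \theta^{(p)}(K) - h \ge \frac{1}{2}(a-1)(b-1). \qedhere
\]
\end{proof}

\begin{remark}
The values of $j^{(p)}$ found in \cite{bh2} can be recovered as well. Suppose that $p$ does not divide $ab$, and let $\kappa$ be the number of triples of positive integers $(i,j,k)$ with $i/a + j/b + k/p < 1$. Brieskorn's signature formula reads $\sigma^{(p)}(T_{a,b}) = 4\kappa - (a-1)(b-1)(p-1)$. So Theorem \ref{thm:main} and (\ref{equ:theta}) give $w \, j^{(p)}(\Sigma_p(-T_{a,b})) = 2\kappa$.
\end{remark}

\end{document}
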